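\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{Deformations of taut foliations on hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two smooth taut foliations of a closed 3-manifold with homotopic plane fields can be joined by a path of foliations. Bowden and Vogel found Seifert fibered manifolds on which no such path consists of taut foliations. We prove that this also happens on hyperbolic manifolds, in every commensurability class. More precisely, every closed hyperbolic 3-manifold has a sequence of finite covers for which the number of deformation classes of taut foliations in a single homotopy class of plane fields grows exponentially with the degree.

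The classes are told apart by an Euler class relative to a fully marked surface. Its invariance under deformation is proved using the method by which Gabai and Yazdi turn fully marked surfaces into leaves.
\end{abstract}

\maketitle

\section{Introduction}

In 1969 Wood \cite{Wood} showed that every co-oriented plane field on a closed oriented 3-manifold is homotopic to a foliation. The one-parameter version is also true: two smooth foliations with homotopic plane fields are joined by a path of smooth foliations. This is due to Larcanch\'e \cite{Lar} when the two foliations are taut, and to Eynard-Bontemps \cite{EB} in general. Their paths pass through foliations with Reeb components, and one may ask whether this can be avoided when both ends are taut. Bowden \cite{Bow} and Vogel \cite{Vog} showed that in general it cannot. Vogel proved that, with a few exceptions, the contact structure approximating a $C^2$ foliation \cite{ET} is unique up to isotopy. Both authors then distinguish foliations of Seifert fibered manifolds, such as the Brieskorn sphere $\Sigma(2,3,11)$, by means of the contact topology of these manifolds.

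This leaves the question for hyperbolic manifolds, where we know of no earlier example. The main result of this paper answers it in every commensurability class. By a \emph{deformation} we mean a path of taut $C^1$ foliations whose tangent plane fields vary continuously in the uniform topology.

\begin{thm}\label{main}
Every closed hyperbolic 3-manifold has a finite cover $M$ with the following property. For each $n$ there is a connected $n$-fold cyclic cover $M_n$ of $M$ carrying $\binom{n}{\lfloor n/2\rfloor}$ smooth taut foliations such that
\begin{enumerate}
\item their oriented plane fields are all homotopic;
\item no two of them are joined by a deformation;
\item the same is true of their lifts to any finite cover of $M_n$.
\end{enumerate}
\end{thm}

\begin{cor}\label{diffeo}
There is $c>0$, independent of $n$, such that these foliations represent at least $c\,2^n n^{-3/2}$ classes up to deformation and diffeomorphism.
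\end{cor}

The foliations are distinguished by a new invariant. Let $e(\F)$ denote the Euler class of a taut foliation $\F$. A closed oriented incompressible surface $S$ is \emph{algebraically fully marked} if $\langle e(\F),[S]\rangle=\chi(S)$; we always use this choice of sign. The condition says that the oriented plane bundles $TS$ and $T\F|_S$ are isomorphic. Call a homotopy class of such isomorphisms a \emph{framing}. The framings form an affine space over $H^1(S;\Z)$, and a plane field alone does not single one out. A taut foliation does.

\begin{thm}\label{framing}
Let $S$ be a connected embedded quasi-Fuchsian surface in a closed hyperbolic 3-manifold. To every taut $C^1$ foliation $\F$ for which $S$ is algebraically fully marked one can assign a framing $\kappa(\F)$ so that
\begin{enumerate}
\item if $S$ is a leaf of $\F$, then $\kappa(\F)$ is the class of the identity;
\item $\kappa(\F)$ is a locally constant function of $\F$.
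\end{enumerate}
\end{thm}

In (2), the tangent bundles of nearby foliations are identified by projection along a common transverse vector field. Theorem \ref{framing} makes the Euler class of $\F$ relative to $S$ into a deformation invariant. Relative Euler classes play a similar role for contact structures in the work of Honda, Kazez and Mati\'c \cite{HKM}. Our proof uses no contact geometry.

\vskip 8pt
We now describe the proofs informally. By Roussarie--Thurston general position, $S$ can be isotoped so that its only tangencies with $\F$ are saddles at which the two co-orientations agree. Some vector field is then transverse to both $S$ and $\F$, and projection along it gives a framing. The difficulty is that this framing depends on the position chosen for $S$.

We work in the cover $S\times\R$. Suppose first that two positions are disjoint, so that they cobound a product. The central construction in the fully marked surface theorem of Gabai and Yazdi \cite{GY} extends the foliation of this product to one that is tangent to the boundary, without losing the transverse vector field. Gluing the two ends gives a foliation of $S\times S^1$, and the difference of the two framings is read off from its Euler class on vertical tori. If this foliation is taut, Thurston's inequality forces the difference to vanish. As in \cite{GY}, what can destroy tautness is a \emph{bad solid torus}, a region cut off by a leaf and the surface that transversals can only leave or only enter. We therefore define $\kappa(\F)$ using only positions without bad solid tori. Such positions exist and survive perturbation of $\F$. Two of them may intersect, but both act as barriers, and this lets us compare each with a third position lying above them.

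For Theorem \ref{main} we find, in a finite cover, a region containing two homologous circles of saddles. Each circle can be made into a transversal in either direction. Reversing both directions, one from positive to negative and the other from negative to positive, does not change the Euler class. It does change the Euler class relative to a compact leaf that separates the two circles. The choice can be made independently in each lift of the region to a cyclic cover. Combining foliated blocks in this way is the medley construction of Liu \cite{Liu}. The two ways of filling in near a circle are Gabai's stacks of chairs, which were used to control Euler classes by Yazdi \cite{Yaz}.

\subsection{Outline}
Section 2 collects the results that we quote. In Section 3 we construct positions without bad solid tori and show that they are stable. In Section 4 we show that all such positions give the same framing, which proves Theorem \ref{framing}. Section 5 contains the examples and the proofs of Theorem \ref{main} and Corollary \ref{diffeo}. Two conjectures are stated in Section 6.

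\section{Background}

\subsection{Taut foliations}
Manifolds are oriented, and surfaces and foliations are co-oriented. Foliations are of class $C^1$, apart from the auxiliary ones of \S\ref{extension}. A foliation of a closed connected 3-manifold is \emph{taut} if every leaf meets a closed transversal. Any point can then be joined to any other by a positive transversal.

On a closed hyperbolic 3-manifold, a foliation is taut if and only if it has no Reeb component. In that case its leaves are $\pi_1$-injective, and no leaf is a sphere or a torus \cite{Nov,Goo}. For any taut foliation, Thurston's inequality \cite{Thu,Gab00} implies that the Euler class vanishes on every incompressible torus. We also use that the leaves without holonomy form a dense set \cite{EMT}.

\subsection{General position}
A tangency between a surface and a foliation is \emph{positive} if the co-orientations agree there, and \emph{negative} otherwise. A \emph{fold} is a circle of tangency with a neighborhood $S^1\times\R^2$ in which the leaves are $z=\text{constant}$ and the surface is $z=\pm x^2$.

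\begin{thm}[Roussarie, Thurston]\label{RT}
Let $\F$ be a taut foliation of a closed hyperbolic 3-manifold $M$, and let $\Sigma$ be a closed connected incompressible surface embedded in a covering space of $M$.
\begin{enumerate}
\item $\Sigma$ is isotopic to a leaf, or to a surface whose only tangencies are saddles and folds.
\item If $\Sigma\subset M$ and $\Sigma$ is not a fiber, then $\Sigma$ is isotopic to a surface whose only tangencies are saddles.
\end{enumerate}
\end{thm}

See \cite{Rou}, \cite[Theorem 4]{Thu} and \cite[\S9.5]{CC}. For low regularity, and for the fact that leaves can be avoided in (2), see \cite[\S2.7]{GY}.

We need to recall what the isotopy in (1) is. The circles around a center tangency bound disks in their leaves. One pushes the surface across the region swept out by these disks until a saddle is reached. The center then cancels against the saddle, or the pair is replaced by a circle of tangency. A further small push either removes this circle or makes it a fold. The argument takes place in a compact set, so it applies in any covering space. It shows the following.

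\begin{remark}\label{support}
The isotopy in Theorem \ref{RT}(1) is a finite sequence of moves. Each is supported in an arbitrarily small neighborhood of a compact set consisting of the current surface and of disks that lie in leaves and have their boundaries on the current surface. Disks are understood to be embedded after lifting to the universal cover, possibly with corners.
\end{remark}

If $\Sigma$ has $p$ positive saddles, $q$ negative saddles and no other tangencies except folds, then \cite{Thu}
\begin{equation}\label{index}
\chi(\Sigma)=-p-q,\qquad \langle e(\F),[\Sigma]\rangle=-p+q .
\end{equation}
So all saddles of an algebraically fully marked surface are positive.

\subsection{Extending foliations across a collar}\label{extension}
An \emph{$I$-bundle replacement} opens up a leaf $L$ and inserts a foliated $I$-bundle over $L$ with any prescribed holonomy \cite[\S2.5]{GY}. It preserves tautness, and it can be made to change the plane field by an arbitrarily small amount \cite{KR}. The result has smooth leaves and a continuous plane field, but need not be $C^1$. For such foliations, as in \cite{GY}, transversality and saddles are meant topologically.

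The next theorem is the main tool that we take from \cite{GY}. It is Theorem 7.16 there, together with Steps 1--3 of the proof of Theorem 1.1, which pass from saddles to train tracks and then fill in the collar.

\begin{thm}[Gabai--Yazdi]\label{GY}
Let $\F$ be a foliation of a compact 3-manifold $W$ with incompressible boundary. Let $X$ be a vector field that is positively transverse to $\F$ and transverse to $\partial W$. Assume that
\begin{enumerate}
\item each component of $\partial W$ is a leaf or has only saddle tangencies;
\item there are finitely many properly embedded positive transversals, tangent to $X$ at their ends, whose union meets every leaf.
\end{enumerate}
Attach a collar to $W$, and extend $X$ and the transversals along its fibers. Then the enlarged manifold has a foliation $\G$ that is tangent to the boundary and transverse to $X$ and to the transversals, and every leaf of $\G$ meets one of the transversals.
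\end{thm}

\subsection{Books}\label{books}
Let $P$ be a compact connected oriented surface with two boundary components and $\chi(P)<0$. A \emph{book with $p$ pages} is obtained from two oriented circles $\gamma_1,\gamma_2$ by attaching $p$ copies of $P$, homeomorphically on each boundary component, so that each copy has boundary $\gamma_1-\gamma_2$.

\begin{thm}[Sun \cite{Sun}]\label{sun}
For every $p\geq2$ and every closed hyperbolic 3-manifold, there is a $\pi_1$-injective map of a book with $p$ pages into the manifold whose image subgroup is geometrically finite.
\end{thm}

Sun's complex $X_p$ is a single page with each boundary circle wrapped $p$ times around a circle. The book is its $p$-fold cyclic cover.

A compact orientable irreducible 3-manifold that is homotopy equivalent to a book with at least three pages is a regular neighborhood of an embedded copy of that book, with the pages arranged in some cyclic order around each circle. This follows from Johannson's theory \cite{Joh}; see \cite{AC,CM}. Finally, geometrically finite subgroups of a closed hyperbolic 3-manifold group are separable and are virtual retracts \cite{Ago,HW}.

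\section{Positions without bad solid tori}

In this section and the next, $S$ is a connected embedded quasi-Fuchsian surface in a closed hyperbolic 3-manifold $M$, and $\F$ is a taut foliation for which $S$ is algebraically fully marked. Let
\[ Y=\HH^3/\pi_1(S)\cong S\times\R , \]
where the co-orientation of $S$ points upward. We also write $\F$ for the lifted foliation. Every closed leaf in $Y$ has negative Euler characteristic.

\begin{definition}
A \textbf{position} is an embedded surface $\Sigma\subset Y$, homotopic to $S$, that is a leaf or has only saddle tangencies with $\F$. We write $Y^-(\Sigma)$ and $Y^+(\Sigma)$ for the closed regions below and above it.
\end{definition}

By \eqref{index} a position has no negative tangency. The vectors that are positively transverse to both $\Sigma$ and $\F$ at a point form a nonempty convex set, so there is a vector field $X$ on $Y$ positively transverse to both. Compare \cite[Proposition 7.2]{GY}.

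\begin{definition}
A point of $Y^-(\Sigma)$ \textbf{escapes} if the negative transversals that start at it and stay in $Y^-(\Sigma)$ are not all contained in one compact set. Let $Z^-(\Sigma)$ be the set of points of $Y^-(\Sigma)$ that do not escape. Define $Z^+(\Sigma)\subset Y^+(\Sigma)$ in the same way, using positive transversals. The position is \textbf{good} if both sets are empty.
\end{definition}

\begin{lem}\label{rays}
There is a neighborhood $\mathcal U$ of $\F$, among foliations of $M$, with the following property. For every compact $K\subset Y$ there is a compact $K'\supset K$ such that each point outside $K'$ is the start of an unbounded ray that misses $K$ and is positively transverse to every member of $\mathcal U$. The same holds for negatively transverse rays.
\end{lem}

\begin{proof}
Fix $o\in M$. Every point can be joined both to and from $o$ by positive transversals. Cutting an arbitrary loop into transverse arcs and joining their endpoints to $o$, we see that the positively transverse loops at $o$ generate $\pi_1(M)$. Hence two of them, $a$ and $b$, do not commute.

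By compactness, each $x\in M$ is joined to $o$ by a positive transversal $q_x$, with the lengths bounded above and the angles with $\F$ bounded below. The rays $q_xaaa\cdots$ and $q_xbbb\cdots$ are therefore transverse to all foliations in some neighborhood $\mathcal U$. Lift the two rays to $\HH^3$ from a common point $\tilde y$. Since $a$ and $b$ have different attracting fixed points, the union of the lifts is a quasigeodesic line, with constants independent of $\tilde y$.

Let $C$ be a metric neighborhood of the convex hull of the limit set of $\pi_1(S)$. Take it large enough to contain the preimage of $K$, and to be met by each of our rays that converges to the limit set. If both rays from $\tilde y$ meet the convex set $C$, then $\tilde y$ is within bounded distance of $C$. As $C/\pi_1(S)$ is compact, it follows that for $y$ outside a compact subset $K'$ of $Y$, one of the two rays misses $C$. Its image in $Y$ misses $K$, and is unbounded because its endpoint is not in the limit set. The negative case is symmetric.
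\end{proof}

The next lemma identifies the components of $Z^-(\Sigma)$ as bad solid tori in the sense of \cite[Definition 4.6]{GY}. The argument goes back to Goodman \cite{Goo} and follows \cite[Proposition 5.2]{GY}.

\begin{lem}\label{structure}
Every closed leaf that is a position is good. If $\Sigma$ is a position whose saddles lie on leaves without holonomy, then $Z^-(\Sigma)$ is a finite disjoint union of solid tori $B$ such that
\begin{enumerate}
\item $\partial B=A\cup U$, where $A$ is an annulus in $\Sigma$ and $U$ is an annulus in a leaf, parallel to $A$ across $B$;
\item the co-orientation of $U$ points out of $B$;
\item on the outer side of $U$, the holonomy of $U$ has no fixed point near $U$ other than $U$ itself.
\end{enumerate}
The symmetric statement holds for $Z^+(\Sigma)$.
\end{lem}

\begin{proof}
Write $Y^-$ and $Z$ for $Y^-(\Sigma)$ and $Z^-(\Sigma)$, and apply Lemma \ref{rays} with $K=\Sigma$. A point escapes exactly when a negative transversal in $Y^-$ joins it to the complement of $K'$. This is an open condition, so $Z$ is compact.

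A negative transversal in $Y^-$ that starts in $Z$ stays in $Z$. Sliding transversals along leaves shows that $Z$ is a union of leaves of $\F|Y^-$. So in a foliation chart of $Y^-$, the set $Z$ consists of the plaques up to some level. In a chart at a saddle, the plaques above the critical level have two components, and the same holds for each of the two families. Hence the frontier of $Z$ in $Y^-$ meets each chart in at most two plaques. It is therefore a finite union of compact leaves of $\F|Y^-$, co-oriented out of $Z$.

Let $L$ be one of these leaves. There is no compact leaf parallel and close to $L$ on its positive side, since the points between the two could not escape. In particular $L$ has holonomy, so it contains no saddle. Thus $Z$ is a compact manifold with corners, and $X$ points outward along all of $\partial Z$. By the Poincar\'e--Hopf theorem, $\chi(\partial Z)=0$. If $\Sigma$ is a leaf, then $\partial Z$ consists of closed leaves, and so $Z$ is empty.

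Suppose that $\Sigma$ is not a leaf. A closed leaf of $\F|\Sigma$ is essential in $\Sigma$, since a disk bounded by it would contain a center. So it is essential in $Y$. It follows that no frontier leaf, and no component of $Z\cap\Sigma$, is a disk. As $\chi(\partial Z)=0$, all of these surfaces are annuli.

A frontier annulus $U$ is incompressible in $Y^-\cong S\times(-\infty,0]$, so it is parallel into $\Sigma$ across a solid torus $B$ \cite{Wal}. Points just on the positive side of $U$ escape, and they must do so without crossing $U$. Hence the positive side is the outside of $B$. A negative transversal in $Y^-$ cannot then leave $B$, so $B$ is a component of $Z$. This proves (1) and (2), and (3) was shown in the previous paragraphs.
\end{proof}

Bad solid tori are removed by the move of \cite[\S4]{GY}. In the cover $Y$ one application on each side is enough.

\begin{lem}\label{push}
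Let $\Sigma$ be a position whose saddles lie on leaves without holonomy. There is a position $\Sigma'$ with the same saddles, contained in an arbitrarily small neighborhood of $\Sigma\cup Z^-(\Sigma)$, such that $Z^-(\Sigma')=\emptyset$. If $Z^+(\Sigma)=\emptyset$, then $Z^+(\Sigma')=\emptyset$ as well. The symmetric statement holds with the signs exchanged.
\end{lem}

\begin{proof}
Let $B$, $A$, $U$ be as in Lemma \ref{structure}. Choose an outer collar of $U$ of the form $S^1\times[0,1]\times[0,\epsilon)$, meeting $\Sigma$ in $S^1\times\{0,1\}\times[0,\epsilon)$, in which $\F$ is the product of a foliation of $S^1\times[0,\epsilon)$ with $[0,1]$. By Lemma \ref{structure}(3), the annulus $S^1\times(0,\epsilon)$ contains a band swept out by closed transversals parallel to its core. So the collar contains an annulus $U'$, parallel to $U$, that is swept out by closed transversals and merges smoothly into $\Sigma$ along its boundary. Replace the annulus of $\Sigma$ that is bounded by $\partial U'$ and contains $A$ by $U'$. Doing this for every $B$ gives $\Sigma'$. It is isotopic to $\Sigma$ and transverse to $\F$ along each $U'$, so it is a position.

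Suppose that $B'$ is a component of $Z^-(\Sigma')$. A closed transversal in $\Sigma'$ that meets $B'$ lies in $B'$. Hence each $U'$ is contained in $B'$ or is disjoint from it. Add to $B'$ the regions across which $\Sigma$ was pushed to reach those $U'$ that lie in $B'$. We obtain a compact subset of $Y^-(\Sigma)$ whose frontier is a leaf co-oriented outward. It is therefore contained in $Z^-(\Sigma)$. This is absurd, since $B'$ is disjoint from $Z^-(\Sigma)$.

Now suppose that $Z^+(\Sigma)=\emptyset$. All points of $Y^+(\Sigma)$ still escape in $Y^+(\Sigma')$. So a component of $Z^+(\Sigma')$ could meet $\Sigma'$ only inside the annuli $U'$. By Lemma \ref{structure} one of these would then contain a closed leaf of $\F|\Sigma'$. But an annulus swept out by closed transversals contains no closed leaf.
\end{proof}

\begin{prop}\label{exist}
There is a good position that is not a leaf.
\end{prop}

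\begin{proof}
Apply Theorem \ref{RT}(2) to $S$ and lift the result to $Y$. Move the saddles slightly onto leaves without holonomy. Then apply Lemma \ref{push} once on each side.
\end{proof}

\begin{lem}\label{stable}
Let $\Sigma$ be a good position for $\F$ that is not a leaf, and let $X$ be positively transverse to $\F$ and $\Sigma$. Every taut foliation $\F'$ sufficiently close to $\F$ has a good position $\Sigma'$ that is obtained from $\Sigma$ by an arbitrarily small isotopy along the flow lines of $X$, through surfaces transverse to $X$.
\end{lem}

\begin{proof}
Apply Lemma \ref{rays} with $K$ a compact neighborhood of $\Sigma$. For each $x\in K'\cap Y^-(\Sigma)$ choose a negative transversal from $x$ to the complement of $K'$ that begins along $-X$ and, except possibly at $x$, lies strictly below $\Sigma$. After a small change near its beginning, the same curve serves all starting points near $x$. By compactness finitely many such curves suffice. They remain transverse to all foliations near $\F$, and they remain below any surface obtained from $\Sigma$ by a sufficiently small isotopy of the stated kind. Do the same above $\Sigma$. It now suffices to find a position for $\F'$ by such an isotopy, since it will be good.

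Around each saddle choose a small quadrilateral $D\subset\Sigma$ whose sides are transverse to $\F|\Sigma$, and whose corners lie one in each of the four sectors at the saddle. If $\F'$ is close to $\F$, then $\Sigma$ is transverse to $\F'$ outside the interiors of these quadrilaterals, and their sides are transverse to $\F'$. In a chart for $\F'$ with $X$ vertical, $D$ is the graph of a function. On $\partial D$ this function has two maxima and two minima, at the corners. Replace it by a function with the same germ along $\partial D$ and a single saddle. The required vertical displacement is as small as we like if $D$ is small and $\F'$ is close to $\F$.
\end{proof}

\begin{remark}\label{rough}
In Lemma \ref{stable} the foliation $\F'$ may be an $I$-bundle replacement of $\F$. Lemmas \ref{structure} and \ref{push} use only tautness and the conclusion of Lemma \ref{rays}, so they also hold for an $I$-bundle replacement close to $\F$.
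\end{remark}

\section{The framing of a good position}

Let $\Sigma$ be a position, and let $\sigma\colon S\to\Sigma$ be a diffeomorphism homotopic in $Y$ to the inclusion of $S$. Composing $d\sigma$ with projection along $X$ gives an isomorphism $TS\to\sigma^*T\F$. Transporting it along the homotopy gives a framing
\[ \kappa_\Sigma\colon TS\longrightarrow T\F|_S . \]
This does not depend on the choices. Indeed, the admissible fields $X$ form a convex set, $\sigma$ is unique up to isotopy, and the space of maps $S\to Y$ homotopic to the inclusion is simply connected because $\pi_1(S)$ has trivial center. An isotopy of $\Sigma$ through surfaces transverse to $X$ does not change $\kappa_\Sigma$.

\begin{lem}\label{product}
Let $\Sigma$ and $\Sigma'$ be disjoint positions, with $\Sigma$ below $\Sigma'$. If $Z^+(\Sigma)$ and $Z^-(\Sigma')$ are empty, then $\kappa_\Sigma=\kappa_{\Sigma'}$.
\end{lem}

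\begin{proof}
The region $W$ between the two surfaces is a product $S\times I$ \cite{Wal}. Let $x\in W$. Since $x$ escapes above $\Sigma$, a positive transversal in $W$ joins $x$ to $\Sigma'$. Since $x$ escapes below $\Sigma'$, a positive transversal in $W$ joins $\Sigma$ to $x$. By compactness, finitely many positive transversals from $\Sigma$ to $\Sigma'$ meet every leaf of $\F|W$. Choose $X$ positively transverse to $\F$, $\Sigma$ and $\Sigma'$, and tangent to these transversals at their ends.

Theorem \ref{GY} gives a foliation $\G$ of $S\times I$, tangent to the boundary and transverse to $X$, every leaf of which meets a positive transversal from the bottom to the top. Glue the top to the bottom by the identity of $S$. The resulting foliation of $S\times S^1$ is taut, because each transversal can be closed up near the leaf $S$.

Let $c$ be an essential simple closed curve in $S$. Up to sign, the value of $\kappa_{\Sigma'}-\kappa_\Sigma\in H^1(S;\Z)$ on $c$ is the Euler number of $TW/X$ over $c\times I$, relative to the sections tangent to $c$ at the two ends. Since $TW/X$ is identified with both $T\F$ and $T\G$, this is the Euler number of $\G$ on the torus $c\times S^1$. It is zero by Thurston's inequality. Such curves generate $H_1(S)$.
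\end{proof}

To compare positions that intersect, we use them as barriers.

\begin{lem}\label{barrier}
Let $\Sigma_0$ be a position. A disk in a leaf whose boundary lies strictly above $\Sigma_0$ is disjoint from $\Sigma_0$.
\end{lem}

\begin{proof}
This is clear if $\Sigma_0$ is a leaf. Otherwise lift to the universal cover. The intersection of the disk with the plane $\widetilde\Sigma_0$ is a compact union of leaves and saddles of the induced foliation of this plane. If nonempty, it contains a simple closed curve. The disk bounded by that curve in $\widetilde\Sigma_0$ contains a center, which is impossible.
\end{proof}

\begin{prop}\label{unique}
Any two good positions $\Sigma_0$ and $\Sigma_1$ have the same framing.
\end{prop}

\begin{proof}
We construct a position above both to which Lemma \ref{product} applies.

\textbf{Step 1: removing centers.} Start with a level surface $\Sigma=S\times\{t\}$ lying above $\Sigma_0\cup\Sigma_1$, and apply Theorem \ref{RT}(1). By Remark \ref{support} and Lemma \ref{barrier}, each move is supported in the complement of $\Sigma_0\cup\Sigma_1$. So the resulting surface, still called $\Sigma$, lies above both. It is a leaf, or its tangencies are saddles and folds.

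\textbf{Step 2: removing folds.} Let $c$ be the circle of a fold. It is essential in $\Sigma$, because there are no centers. So it represents a nontrivial element of $\pi_1(L)$, where $L$ is the leaf in $M$ that contains its image. The group $\pi_1(L)$ is free or is a closed orientable surface group, so it acts faithfully on the interval. Perform the $I$-bundle replacement along $L$ with this holonomy. Now move the crease of the fold to a height in the inserted bundle that is not fixed by the holonomy of $c$. There the crease can be made a closed transversal, and the tangency disappears.

Do this for all the folds, and call the new foliation $\F'$. We take $\F'$ so close to $\F$ that $\Sigma$ stays transverse to it away from the old tangencies, and we restore the saddles as in Lemma \ref{stable}. Then $\Sigma$ is a position for $\F'$. We also take $\F'$ so close to $\F$ that $\Sigma_0$ and $\Sigma_1$ can be replaced by nearby good positions for $\F'$, still below $\Sigma$ and with the same framings. For $\Sigma_i$ not a leaf this is Lemma \ref{stable}. If $\Sigma_i$ is a leaf, we use the corresponding leaf of $\F'$. From now on we work with $\F'$, as Remark \ref{rough} allows.

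\textbf{Step 3: removing bad solid tori.} Move the saddles of $\Sigma$ slightly onto leaves without holonomy. Every point on or below $\Sigma_i$ escapes in $Y^-(\Sigma_i)$, and hence in $Y^-(\Sigma)$. So the compact set $Z^-(\Sigma)$ lies strictly above both $\Sigma_0$ and $\Sigma_1$. Lemma \ref{push} now gives a position $\Sigma'$, above both, with $Z^-(\Sigma')=\emptyset$.

Since $Z^+(\Sigma_0)=Z^+(\Sigma_1)=\emptyset$, Lemma \ref{product} gives $\kappa_{\Sigma_0}=\kappa_{\Sigma'}=\kappa_{\Sigma_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{framing}]
Define $\kappa(\F)=\kappa_\Sigma$, where $\Sigma$ is any good position. This is well defined by Propositions \ref{exist} and \ref{unique}. If $S$ is a leaf, then it is itself a good position by Lemma \ref{structure}, which proves (1). For (2), choose a good position that is not a leaf and apply Lemma \ref{stable}. The good position that this gives for a nearby foliation is isotopic to the original through surfaces transverse to $X$. So the two framings correspond under projection along $X$.
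\end{proof}

We will use the theorem in the following numerical form. Let $R\subset M$ be a disjoint union of quasi-Fuchsian surfaces, each algebraically fully marked for $\F$. Let $T\subset M$ be a compact oriented surface with $\partial T\subset R$. Applying the framings $\kappa(\F)$ to the tangent vectors of $\partial T$ gives a nowhere zero section of $T\F$ over $\partial T$. Let $e(\F;T)\in\Z$ be the Euler number of $T\F$ over $T$ relative to this section.

\begin{cor}\label{relative}
The number $e(\F;T)$ is constant along any deformation of $\F$. If the components of $R$ are leaves of $\F$, it is the Euler number relative to the tangent vectors of $\partial T$.
\end{cor}

\begin{proof}
The Euler class is constant along a deformation, so the components of $R$ remain algebraically fully marked. Now apply Theorem \ref{framing} to each of them.
\end{proof}

\section{Construction of the foliations}

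\subsection{A book in a finite cover}

\begin{lem}\label{cover}
Every closed hyperbolic 3-manifold has a finite cover $M$ containing an embedded book $Q$ with four pages such that
\begin{enumerate}
\item the pages occur in the same cyclic order around $\gamma_1$ and $\gamma_2$, up to reversal;
\item $\pi_1(Q)$ injects into $\pi_1(M)$ as a geometrically finite retract.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{sun} with $p=10$. By \S\ref{books}, the corresponding infinite cover has a compact core that is a regular neighborhood of an embedded book. Number the pages in their order around $\gamma_1$, and read the numbers around $\gamma_2$. A sequence of ten distinct numbers has a monotone subsequence of length four. The four corresponding pages form a book $Q$ satisfying (1).

Its group is a finitely generated subgroup of a geometrically finite group of infinite covolume, so it is geometrically finite. Hence it is a retract of a subgroup of finite index. By separability and Scott's criterion \cite{Sco}, $Q$ embeds in the cover corresponding to a smaller subgroup of finite index containing $\pi_1(Q)$. The retraction restricts to this subgroup.
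\end{proof}

Number the pages $P_1,\dots,P_4$ cyclically, and reverse the orientations of $P_2$ and $P_4$. At either circle, two consecutive pages now induce opposite orientations. So their co-orientations both point into the sector between them, or both point out of it, and these two cases alternate around the circle.

It follows that a regular neighborhood $N$ of $Q$ has a smooth function $h\colon N\to[0,2]$ with the following properties. Its boundary is $\partial N=h^{-1}(\{0,2\})$. Over each page, $N$ is a product with an interval, along which $h$ increases in the direction of the co-orientation. The critical set of $h$ is $\gamma_1\cup\gamma_2$, and near $\gamma_j$ there are positively oriented coordinates $(x,y,\theta)$, with $\theta\in\R/\Z$ increasing along $\gamma_j$, in which
\[ h=j-\tfrac12+x^2-y^2 . \]
For $j=0,1,2$ let $R_j=h^{-1}(j)$, co-oriented by $dh$. Each $R_j$ consists of one copy of each page, joined by annuli. Thus $\chi(R_j)=4\chi(P)$, and $R_j$ represents the class $\sum_k[P_k]$.

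\begin{lem}\label{minimizing}
The class $[R_0]\in H_2(M;\Z)$ is primitive, and $R_0$ is norm-minimizing.
\end{lem}

\begin{proof}
Since $Q$ is aspherical, the retraction is induced by a map $r\colon M\to Q$. The class $r_*[R_0]=\sum_k[P_k]$ is primitive, hence so is $[R_0]$.

Let $\Sigma$ be a surface homologous to $R_0$, without sphere components. Shrink the pages slightly, and make $r|\Sigma$ transverse to their boundary circles. These circles are essential in $Q$, so a homotopy removes every component of their preimage that bounds a disk in $\Sigma$. The remaining curves cut $\Sigma$ into pieces of nonpositive Euler characteristic. The union $\Sigma_k$ of the pieces over $P_k$ maps to $P_k$ properly with degree one. Doubling both surfaces and applying Kneser's inequality gives $-\chi(\Sigma_k)\geq-\chi(P)$. Hence $-\chi(\Sigma)\geq-4\chi(P)=-\chi(R_0)$.
\end{proof}

So $R_0\cup R_2$ is norm-minimizing, and it has no torus components. By Gabai's theorem \cite[Theorem 5.5]{Gab83}, it is a union of leaves of a smooth taut foliation of $M$. Let $\G$ be the restriction of this foliation to the closure of $M\setminus N$. After reparametrizing a collar of the boundary by the Muller--Tsuboi trick \cite{Tsu}, we may assume that $\G$ is infinitely tangent to the product foliation along $R_0\cup R_2$.

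\subsection{Two foliations of $N$}
Each page maps to the circle with degree one on both boundary components. Hence $N$ has a closed 1-form $\beta$ with integral periods that equals $d\theta$ near $\gamma_1$ and near $\gamma_2$. Choose a smooth function $\rho$ on $[0,2]$ that is positive on $(0,1)$, negative on $(1,2)$, and vanishes to infinite order at $0$, $1$ and $2$. For small $\epsilon>0$ and $s\in[-1,1]$ set
\[ \alpha_s=dh+s\,\epsilon\,\rho(h)\,\beta . \]
This form vanishes only when $s=0$, and then only on $\gamma_1\cup\gamma_2$. Away from the surfaces $R_j$ the form $\alpha_s/\rho(h)$ is closed. So $\alpha_{1}$ and $\alpha_{-1}$ define smooth foliations $\cH_+$ and $\cH_-$ of $N$. Both have the components of $R_0$, $R_1$ and $R_2$ as leaves, and both are infinitely tangent to the product foliation along them.

Let $T$ be a properly embedded surface in $h^{-1}([0,1])$ dual to the class of $\beta$. It has algebraic intersection number one with $\gamma_1$, and $\partial T\subset R_0\cup R_1$.

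\begin{lem}\label{difference}
\begin{enumerate}
\item Relative to $\partial N$, the plane field of $\cH_-$ is homotopic to one that agrees with the plane field of $\cH_+$ outside a ball.
\item The Euler numbers of $\cH_+$ and $\cH_-$ over $T$, relative to the tangent vectors of $\partial T$, differ by $\pm2$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $\alpha_s$ as a section of the pullback of $T^*N$ to $N\times[-1,1]$. It is independent of $s$ along the surfaces $R_j$. Near $\gamma_j\times\{0\}$ it is
\[ 2x\,dx-2y\,dy+s\,\epsilon\,\rho(h)\,d\theta , \]
so it vanishes transversely. The orientation of its zero set along $\gamma_j$ is determined by the sign of $\rho(j-\frac12)$. This zero set is dual to the primary obstruction to a homotopy between the two plane fields.

On $N$, relative to $\partial N$, the obstruction is therefore $\pm([\gamma_1]-[\gamma_2])\in H_1(N;\Z)$. This is zero, since $\gamma_1-\gamma_2$ bounds a page, and (1) follows. On $h^{-1}([0,1])$, relative to its boundary, the obstruction is $\pm[\gamma_1]$. The relative Euler classes of two plane fields differ by twice the primary obstruction, which gives (2).
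\end{proof}

\subsection{Cyclic covers}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be as in Lemma \ref{cover}, and let $M_n$ be its $n$-fold cyclic cover dual to the primitive class $[R_0]$. Since $N$ is disjoint from a parallel copy of $R_0$, its preimage consists of $n$ copies $N_1,\dots,N_n$. For $w\in\{+,-\}^n$, let $\F_w$ be the smooth foliation of $M_n$ that equals $\cH_{w_i}$ on $N_i$ and the lift of $\G$ elsewhere.

\textbf{Step 1: $\F_w$ is taut.} A Reeb component would be disjoint from the lifts of the $R_j$, which are closed leaves of genus at least two. It cannot lie outside the $N_i$, where $\F_w$ agrees with the lift of a taut foliation. Nor can it lie in some $N_i$ between two of these leaves. There $\F_w$ is defined by a closed form and has no holonomy, whereas the boundary of a Reeb component has holonomy. Since $M_n$ is hyperbolic, $\F_w$ is taut.

\textbf{Step 2: the plane fields.} By Lemma \ref{difference}(1), up to homotopy relative to $\partial N$, the plane field of $\cH_-$ is obtained from that of $\cH_+$ by a modification in a ball, given by some $k\in\pi_3(S^2)$. Suppose that $w$ has $m$ minus signs. As $M_n$ is connected, the plane field of $\F_w$ is homotopic to the modification of that of $\F_{+\cdots+}$ by $mk$. So the $\binom{n}{\lfloor n/2\rfloor}$ foliations with $m=\lfloor n/2\rfloor$ have homotopic plane fields. This proves (1).

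\textbf{Step 3: deformations.} Suppose that $w_i\neq w'_i$. Let $T_i$ be the lift of $T$ to $N_i$, and let $R$ be the lift of $R_0\cup R_1$ to $N_i$. The components of $R$ are leaves of both $\F_w$ and $\F_{w'}$. They are quasi-Fuchsian, since their groups inject into the geometrically finite group $\pi_1(Q)$, which has infinite covolume. By Corollary \ref{relative} and Lemma \ref{difference}(2),
\[ e(\F_w;T_i)-e(\F_{w'};T_i)=\pm2 . \]
By Corollary \ref{relative} again, no deformation joins $\F_w$ to $\F_{w'}$. This proves (2).

In a cover of $M_n$ of degree $d$, the plane fields remain homotopic. The same argument applies to the preimages of $R$ and $T_i$, and now the difference is $\pm2d$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{diffeo}]
A diffeomorphism isotopic to the identity preserves each deformation class. Every diffeomorphism of $M_n$ is isotopic to an isometry \cite{GMT}. The volumes of hyperbolic 3-orbifolds are bounded below, so $M_n$ has at most $Cn$ isometries, for a constant $C$ depending only on $M$. Thus each class up to deformation and diffeomorphism contains at most $Cn$ of our foliations. Finally, $\binom{n}{\lfloor n/2\rfloor}\geq 2^n/(2\sqrt n)$.
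\end{proof}

\begin{remark}
By \cite{Lar}, any two of the foliations in Theorem \ref{main} are joined by a path of smooth foliations. The theorem says that every such path contains a foliation with a Reeb component. By (3) and the virtual fibering theorem \cite{Ago}, this also occurs on hyperbolic manifolds that fiber over the circle.
\end{remark}

\section{Conjectures}

We have not proved Theorem \ref{framing} for foliations that are merely continuous. The $C^1$ hypothesis is used in Lemma \ref{stable}, where the good position and its transversals must stay transverse when the plane field is perturbed. We expect that it is not essential.

\begin{conj}
No two of the foliations in Theorem \ref{main} are joined by a path of taut foliations with smooth leaves and continuously varying $C^0$ plane fields.
\end{conj}

Our invariant needs an algebraically fully marked surface, so it gives no information when the Euler class is torsion. We expect the failure of connectedness to persist there.

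\begin{conj}
For every $k$ there is a hyperbolic integer homology sphere carrying $k$ taut foliations with homotopic plane fields, no two of which are joined by a deformation.
\end{conj}

\end{document}
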